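\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in, centering]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}^2}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\phg}{\mathrm{phg}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title[Relativistic scattering and asymptotics of potentials]{A short proof that relativistic scattering at a fixed energy determines the asymptotics of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an elementary proof of the theorem of Uhlmann and Wang that the scattering matrix of $(-\Delta)^{1/2}+V$ on $\R^3$ at one energy determines a polyhomogeneous potential $V$ up to a Schwartz function. The proof takes a finite difference of the scattering amplitude near the forward direction and computes its scaling limit by dominated convergence.
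\end{abstract}
\maketitle

\section{Introduction}
Let $H_0=(-\Delta)^{1/2}$ be the Fourier multiplier on $\R^3$ with symbol $|\xi|$. This note concerns the relativistic Schr\"odinger operator
\[
H_V=H_0+V(x),
\]
where the potential is smooth and real-valued and, for some $\sigma>3$ and all $\alpha$,
\begin{equation}\label{eq-pot}
|\p^\alpha V(x)|\le C_\alpha\jp{x}^{-\sigma-|\alpha|},\qquad \jp{x}=(1+|x|^2)^{1/2}.
\end{equation}
The operator is self-adjoint on $L^2(\R^3)$ with domain $H^1(\R^3)$. Suppose that $\la>0$ is not an eigenvalue. For each $h\in C^\infty(\Sph)$, the equation $(H_V-\la)u=0$ has exactly one distributional solution $u\in L^2_{\mathrm{loc}}(\R^3)$ such that
\begin{equation}\label{eq-u}
u(r\theta)=\frac{e^{-i\la r}}{r}h(\theta)+\frac{e^{i\la r}}{r}h'(\theta)+o(r^{-1}),\qquad r\to\infty,
\end{equation}
uniformly in $\theta\in\Sph$, with some $h'\in L^\infty(\Sph)$. We include a proof of this fact. The scattering matrix is the map $S_V(\la):h\mapsto h'$.

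The inverse problem asks what $S_V(\la)$ reveals about $V$. As in \cite{UhWa}, we write $V\in S^m_{\phg}(\R^3)$ if $V$ is smooth and there are $v_j\in C^\infty(\R^3\setminus 0)$, homogeneous of degree $-m-j$, with
\[
\p^\alpha\Big(V-\sum_{0\le j<J}v_j\Big)=O(|x|^{-m-J-|\alpha|}),\qquad |x|\to\infty,
\]
for all $J\ge0$ and all $\alpha$; compare Definition 18.1.5 of \cite{Ho3}. The union of these spaces over $m>3$ is $S^{3+}_{\phg}(\R^3)$, and its elements satisfy \eqref{eq-pot}. Their intersection $S^{-\infty}_{\phg}(\R^3)$ is the Schwartz space. We give a new proof of Theorem 1.1 of Uhlmann and Wang \cite{UhWa}.

\begin{theorem}\label{thm-main}
Suppose that $V_1,V_2\in S^{3+}_{\phg}(\R^3)$ are real-valued and that $\la>0$ is an eigenvalue of neither $H_{V_1}$ nor $H_{V_2}$. Then $S_{V_1}(\la)=S_{V_2}(\la)$ implies $V_1-V_2\in S^{-\infty}_{\phg}(\R^3)$.
\end{theorem}

The argument also gives the two extensions mentioned in \cite{UhWa}. It is enough for the scattering amplitudes to differ by a smooth function, and the degrees of homogeneity need not be spaced by integers. See the end of Section \ref{sec-pf}.

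Let us place the proof among the earlier ones. For $-\Delta+V$, the result is due to Joshi and S\'a Barreto \cite{JoSa} and, for more general expansions, to Weder and Yafaev \cite{WeYa}. Both use approximate solutions constructed to all orders, compute the symbol of the scattering matrix, and invert a ray transform. For the nonlocal operator $H_V$, Uhlmann and Wang find the exact Sobolev regularity of the first Born term, compare it with that of the remainder, and invert the X-ray transform. They treat the leading terms of the potentials in detail and indicate an induction for the others. The later terms are the delicate ones, because $V_1-V_2$ may then decay much faster than either potential.

We treat all orders at once, with no parametrix, Born expansion or ray transform. We write the difference of the amplitudes as the integral of $V_1-V_2$ against two exact generalized eigenfunctions. Rotating the incident direction amounts to rotating the potential, so each derivative in that direction costs at most a factor $\jp{x}$, just as for a plane wave. Dominated convergence then shows that a rescaled $N$-th difference in the incident direction tends to a multiple of
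\[
\int_{\R^3}e^{i\la y\cdot\xi}(e^{i\la y\cdot\zeta}-1)^NW_0(y)\,dy.
\]
Here $W_0$ is the leading homogeneous term of $V_1-V_2$, and $\xi,\zeta$ are orthogonal to the direction of observation. Any two vectors in $\R^3$ are orthogonal to some direction, so we obtain the whole Fourier transform of an integrable function, and with it $W_0$.

Several ingredients are borrowed. The integral identity is standard for $-\Delta+V$; see Stefanov \cite{Ste} and Lemma 9 of Ramm \cite{Ram}. Solving the Lippmann--Schwinger equation in spaces of continuous functions goes back to Ikebe \cite{Ike}. For $H_V$, the free resolvent kernel, the generalized eigenfunctions and their asymptotics are due to Umeda \cite{Ume}; we rederive what we need. The rotation argument is an elementary form of the principle that the outgoing resolvent preserves angular regularity, which is used for example in \cite{GHS}. Taming a homogeneous singularity by a difference of high order is familiar from Marchaud's fractional derivative. The only result of scattering theory that we quote is the limiting absorption principle of Ben-Artzi and Nemirovsky \cite{BeNe}.

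Section \ref{sec-sca} constructs the generalized eigenfunctions and expresses $S_V(\la)$ through the amplitude. Section \ref{sec-sing} computes the scaling limit, and Section \ref{sec-pf} deduces the theorem. Section \ref{sec-uni} checks that the solution in \eqref{eq-u} is unique, which is needed only for $S_V(\la)$ to be well defined.

\section{The scattering matrix}\label{sec-sca}
Decreasing $\sigma$ if necessary, we assume $3<\sigma<5$ and put $s=\sigma/2$. Let $L^{2,\pm s}=\jp{x}^{\mp s}L^2(\R^3)$. Then $L^{2,s}\subset L^1\cap L^2$, $L^\infty\subset L^{2,-s}$, and multiplication by $V$ is bounded from $L^{2,-s}$ to $L^{2,s}$. For a Schwartz function $\varphi$ one has $H_0\varphi=O(\jp{x}^{-4})$, so $H_0\varphi\in L^{2,s}$. Thus $H_0u$ is defined by duality, as a tempered distribution, for $u\in L^{2,-s}$. We write $\widehat F(\xi)=\int e^{-ix\cdot\xi}F(x)\,dx$, and $C^k_b$ for the Banach space of functions on $\R^3$ whose derivatives of order at most $k$ are continuous and bounded.

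We use the limiting absorption principle in the following form, see \cite[Section 2 and Theorem 4A]{BeNe}: \emph{if $V$ is real-valued, $|V|\le C\jp{x}^{-\sigma}$, and $\la>0$ is not an eigenvalue of $H_V$, then
\begin{equation}\label{eq-lap}
R_V=\lim_{\mu\to0+}(H_V-\la-i\mu)^{-1}
\end{equation}
exists in the norm of bounded operators from $L^{2,s}$ to $L^{2,-s}$.} From now on $\la>0$ is fixed, all potentials are real-valued and satisfy \eqref{eq-pot}, and $\la$ is not an eigenvalue of the corresponding operators.

\subsection{The free resolvent}
For $z=\la+i\mu$ with $\mu>0$, partial fractions give
\[
(H_0-z)^{-1}=2z(-\Delta-z^2)^{-1}+(H_0+z)^{-1},
\]
an identity also used in \cite{CLN}. The kernel of $(-\Delta-z^2)^{-1}$ is $e^{iz|x|}/(4\pi|x|)$, and $(H_0+z)^{-1}$ is the Laplace transform of the Poisson semigroup $e^{-tH_0}$. Letting $\mu\to0$, we find $R_0F=g*F$ for $F\in L^{2,s}$, where
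\begin{equation}\label{eq-g}
g(x)=\frac{\la}{2\pi}\frac{e^{i\la|x|}}{|x|}+\frac1{\pi^2}\int_0^\infty\frac{te^{-\la t}}{(t^2+|x|^2)^2}\,dt.
\end{equation}
The last term lies between $0$ and $(2\pi^2|x|^2)^{-1}$, and $g$ is radial and continuous away from $0$. The same limit gives $(H_0-\la)R_0F=F$.

\begin{lemma}\label{lm-free}
Let $0\le M\in L^2(\R^3)$ satisfy $M(x)=O(|x|^{-\sigma})$ at infinity. Then
\begin{equation}\label{eq-far}
R_0F(r\theta)=\frac{\la}{2\pi}\frac{e^{i\la r}}{r}\widehat F(\la\theta)+o(r^{-1}),\qquad r\to\infty,
\end{equation}
uniformly in $\theta\in\Sph$ and in $F$ with $|F|\le M$. If $M$ is bounded, then $\{R_0F:|F|\le M\}$ is relatively compact in $C^0_b$.
\end{lemma}

\begin{proof}
The ball $|y-r\theta|<r/2$ contributes $O(r^{2-\sigma})=o(r^{-1})$ to $\int g(r\theta-y)F(y)\,dy$. Outside this ball, $re^{-i\la r}g(r\theta-y)$ is uniformly bounded for $r\ge1$. For fixed $y$ it tends to $\frac{\la}{2\pi}e^{-i\la\theta\cdot y}$, uniformly in $\theta$. Since $M\in L^1$, dominated convergence gives \eqref{eq-far}.

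The kernel $g$ is the sum of an integrable function and a bounded, uniformly continuous one. Hence $R_0:L^1\cap L^\infty\to C^0_b$ is bounded and takes bounded sets to equicontinuous sets. By \eqref{eq-far}, the functions $R_0F$ with $|F|\le M$ tend to zero uniformly at infinity, so the Arzel\`a--Ascoli theorem applies.
\end{proof}

\subsection{Generalized eigenfunctions}
We solve the Lippmann--Schwinger equation in $C^k_b$.

\begin{lemma}\label{lm-inv}
The operator $I+R_0V$ is injective on $L^{2,-s}$ and invertible on $C^k_b$ for every $k\ge0$.
\end{lemma}

\begin{proof}
The resolvent identity and \eqref{eq-lap} give $R_V(I+VR_0)=R_0$ on $L^{2,s}$. Therefore $(I-R_VV)(I+R_0V)=I$ on $L^{2,-s}$, which proves injectivity. For $u$ in the unit ball of $C^k_b$ and $|\alpha|\le k$, we have $\p^\alpha R_0(Vu)=R_0\p^\alpha(Vu)$ and $|\p^\alpha(Vu)|\le C\jp{x}^{-\sigma}$. By Lemma \ref{lm-free}, $R_0V$ is compact on $C^k_b$. Since $C^k_b\subset L^{2,-s}$, the Fredholm alternative gives invertibility.
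\end{proof}

For $\om\in\Sph$, put $\Phi_0(x,\om)=e^{i\la x\cdot\om}$, and define $\Phi_V(\cdot,\om)\in\bigcap_kC^k_b$ by
\begin{equation}\label{eq-ls}
(I+R_0V)\Phi_V(\cdot,\om)=\Phi_0(\cdot,\om).
\end{equation}
Applying $H_0-\la$ shows that $(H_V-\la)\Phi_V=0$. We have $\Phi_V=\Phi_0-(I+R_0V)^{-1}R_0(V\Phi_0)$, and $\om\mapsto V\Phi_0(\cdot,\om)$ is continuous into $L^1\cap L^\infty$. So $\Phi_V$ is bounded and continuous on $\R^3\times\Sph$. By \eqref{eq-far} and \eqref{eq-ls},
\begin{equation}\label{eq-phi}
\Phi_V(r\theta,\om)=e^{i\la r\theta\cdot\om}+\frac{e^{i\la r}}{r}f_V(\theta,\om)+o(r^{-1})
\end{equation}
uniformly in $\theta$ and $\om$, where the scattering amplitude is the continuous function
\begin{equation}\label{eq-f}
f_V(\theta,\om)=-\frac{\la}{2\pi}\int_{\R^3}\Phi_0(x,-\theta)V(x)\Phi_V(x,\om)\,dx.
\end{equation}

For $h\in C^\infty(\Sph)$, the stationary phase formula on the sphere (see Section 1.3 of \cite{Mel}) reads
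\[
\frac{\la}{2\pi i}\int_{\Sph}e^{i\la r\theta\cdot\om}h(-\om)\,d\om=\frac{e^{-i\la r}}{r}h(\theta)-\frac{e^{i\la r}}{r}h(-\theta)+O(r^{-2}).
\]
With \eqref{eq-phi}, it shows that $u=\frac{\la}{2\pi i}\int_{\Sph}\Phi_V(\cdot,\om)h(-\om)\,d\om$ is a solution of the form \eqref{eq-u}. It is the only one by Lemma \ref{lm-uni} below, and so
\begin{equation}\label{eq-S}
S_V(\la)h(\theta)=-h(-\theta)+\frac{\la}{2\pi i}\int_{\Sph}f_V(\theta,\om)h(-\om)\,d\om.
\end{equation}

\section{The forward singularity of the scattering amplitude}\label{sec-sing}
Given two potentials $V_1,V_2$, we abbreviate $\Phi_j=\Phi_{V_j}$, $f_j=f_{V_j}$ and $W=V_1-V_2$.

\begin{lemma}\label{lm-id}
For all $\theta,\om\in\Sph$,
\begin{equation}\label{eq-id}
f_1(\theta,\om)-f_2(\theta,\om)=-\frac{\la}{2\pi}\int_{\R^3}W(x)\Phi_1(x,\om)\Phi_2(x,-\theta)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_1=\Phi_1(\cdot,\om)$ and $u_2=\Phi_2(\cdot,-\theta)$. Substituting \eqref{eq-ls} for $\Phi_0$ in \eqref{eq-f} gives
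\begin{align*}
f_1(\theta,\om)&=-\frac{\la}{2\pi}\int(u_2+R_0V_2u_2)\,V_1u_1\,dx,\\
f_2(-\om,-\theta)&=-\frac{\la}{2\pi}\int(u_1+R_0V_1u_1)\,V_2u_2\,dx.
\end{align*}
The terms containing $R_0$ agree by Fubini's theorem, because $g$ is even and $V_ju_j\in L^1\cap L^\infty$. So $f_1(\theta,\om)-f_2(-\om,-\theta)$ equals the right side of \eqref{eq-id}. The same identity for the pair $V_2,V_2$ says that $f_2(-\om,-\theta)=f_2(\theta,\om)$.
\end{proof}

Now fix $\theta\in\Sph$. For $\eta$ in the plane $\theta^\perp$, let $Q_\eta$ be the rotation obtained by exponentiating the skew-symmetric map $x\mapsto(x\cdot\theta)\eta-(x\cdot\eta)\theta$. We parametrize the incident directions near $\theta$ by
\begin{equation}\label{eq-om}
\om(\eta)=Q_\eta\theta=\theta+\eta+O(|\eta|^2).
\end{equation}

\begin{lemma}\label{lm-der}
The function $\Phi_V(x,\om(\eta))$ is smooth in $\eta\in\theta^\perp$, and
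\[
|\p_\eta^\alpha\Phi_V(x,\om(\eta))|\le C_\alpha\jp{x}^{|\alpha|},\qquad x\in\R^3,\quad|\eta|\le1.
\]
\end{lemma}

\begin{proof}
Put $V_\eta(y)=V(Q_\eta y)$ and $U(\eta,y)=\Phi_V(Q_\eta y,Q_\eta\theta)$. Since $g$ is radial, $R_0$ commutes with rotations. Thus $I+R_0V_\eta$ is conjugate to $I+R_0V$, hence invertible on each $C^k_b$, and \eqref{eq-ls} becomes
\begin{equation}\label{eq-U}
U(\eta,\cdot)=(I+R_0V_\eta)^{-1}\Phi_0(\cdot,\theta).
\end{equation}
The plane wave here does not depend on $\eta$.

An $\eta$-derivative falling on $V$ produces a factor linear in $y$, and by \eqref{eq-pot} it also gains one power of decay. Therefore $|\p_\eta^\alpha\p_y^\beta V_\eta(y)|\le C_{\alpha\beta}\jp{y}^{-\sigma}$ for all $\alpha,\beta$, locally uniformly in $\eta$. By Taylor's formula, $\eta\mapsto\p_y^\beta V_\eta$ is smooth with values in $L^1\cap L^\infty$. As $R_0:L^1\cap L^\infty\to C^0_b$ is bounded and commutes with derivatives, $\eta\mapsto R_0V_\eta$ is smooth in the operator norm of $C^k_b$. Inversion of operators is smooth, so \eqref{eq-U} shows that $\eta\mapsto U(\eta,\cdot)$ is smooth into $C^k_b$ for every $k$. In particular, each derivative $\p_\eta^\alpha\p_y^\beta U$ is continuous and bounded on $\{|\eta|\le1\}\times\R^3$.

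Finally, we apply the chain rule to
\[
\Phi_V(x,\om(\eta))=U(\eta,Q_\eta^{-1}x).
\]
Each $\eta$-derivative produces at most one factor linear in $x$, which gives the estimate.
\end{proof}

For an integer $N\ge1$, vectors $\xi,\zeta\in\theta^\perp$ and a function $p$ on $\Sph$, consider the $N$-th difference
\[
D_\eps p=\sum_{j=0}^N(-1)^{N-j}\binom Nj\,p\big(\om(\eps\xi+j\eps\zeta)\big).
\]
Clearly $|D_\eps p|\le2^N\sup|p|$. If $p$ is smooth and $\eps>0$ is small, then $N$ applications of the fundamental theorem of calculus give
\begin{equation}\label{eq-D}
|D_\eps p|\le\eps^N\sup_{|\eta|\le1}\big|(\zeta\cdot\p_\eta)^Np(\om(\eta))\big|.
\end{equation}

\begin{lemma}\label{lm-lim}
Suppose that $W(x)=W_0(x)+o(|x|^{-m})$ as $|x|\to\infty$, where $m>3$ and $W_0\in C(\R^3\setminus0)$ is homogeneous of degree $-m$. If $N\ge m$, then for all $\theta\in\Sph$ and $\xi,\zeta\in\theta^\perp$,
\begin{equation}\label{eq-lim}
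\lim_{\eps\to0+}\eps^{3-m}D_\eps\big[(f_1-f_2)(\theta,\cdot)\big]
=-\frac{\la}{2\pi}\int_{\R^3}e^{i\la y\cdot\xi}(e^{i\la y\cdot\zeta}-1)^NW_0(y)\,dy,
\end{equation}
and the integral converges absolutely.
\end{lemma}

\begin{proof}
Let $K_\eps(x)=\Phi_2(x,-\theta)\,D_\eps[\Phi_1(x,\cdot)]$. Lemma \ref{lm-id} and the substitution $x=y/\eps$ give
\begin{equation}\label{eq-scale}
\eps^{3-m}D_\eps\big[(f_1-f_2)(\theta,\cdot)\big]=-\frac{\la}{2\pi}\int_{\R^3}\eps^{-m}W(y/\eps)K_\eps(y/\eps)\,dy.
\end{equation}
By the boundedness of $\Phi_1$ and $\Phi_2$, Lemma \ref{lm-der} and \eqref{eq-D},
\[
|K_\eps(x)|\le C\min(1,\eps\jp{x})^N\le C\min(1,\eps\jp{x})^m.
\]
Since $|W(x)|\le C\jp{x}^{-m}$, the integrand in \eqref{eq-scale} is bounded by $C\min(|y|^{-m},1)$ for all small $\eps$. This bound is integrable because $m>3$.

Fix $y\ne0$ and let $\eps\to0$. Then $\eps^{-m}W(y/\eps)\to W_0(y)$. For each $\eta\in\theta^\perp$, the uniform expansion \eqref{eq-phi} and \eqref{eq-om} give
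\[
\Phi_1(y/\eps,\om(\eps\eta))\,\Phi_2(y/\eps,-\theta)=e^{i\la y\cdot(\om(\eps\eta)-\theta)/\eps}+o(1)\longrightarrow e^{i\la y\cdot\eta}.
\]
Taking $\eta=\xi+j\zeta$ and using the binomial theorem, we get $K_\eps(y/\eps)\to e^{i\la y\cdot\xi}(e^{i\la y\cdot\zeta}-1)^N$. Dominated convergence yields \eqref{eq-lim}.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-pf}
Let $V_j\in S^{m_j}_{\phg}(\R^3)$ with $m_j>3$. Then $W=V_1-V_2$ has an expansion in homogeneous terms of degrees $-m_1-k$ and $-m_2-k$, $k=0,1,\dots$, which may be differentiated. Collect the terms of equal degree. If they all vanish, then $W$ is a Schwartz function, as claimed. Otherwise let $W_0\not\equiv0$ be the nonzero term of highest degree, and call that degree $-m$. Then $m>3$ and $W=W_0+o(|x|^{-m})$.

Fix an integer $N\ge m$ and a vector $\zeta\ne0$. Given any $\xi\in\R^3$, choose $\theta\in\Sph$ orthogonal to both $\xi$ and $\zeta$. By \eqref{eq-S}, the hypothesis $S_{V_1}(\la)=S_{V_2}(\la)$ means that $f_1=f_2$. So Lemma \ref{lm-lim} gives
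\[
\int_{\R^3}e^{i\la y\cdot\xi}(e^{i\la y\cdot\zeta}-1)^NW_0(y)\,dy=0\qquad\text{for every }\xi\in\R^3.
\]
The integrable function $(e^{i\la y\cdot\zeta}-1)^NW_0(y)$ has zero Fourier transform, so it vanishes almost everywhere. Its first factor vanishes only on a countable union of planes. Hence $W_0\equiv0$, a contradiction. \qed

\medskip
If $f_1-f_2$ is only assumed to be smooth, then \eqref{eq-D} bounds the expression under the limit in \eqref{eq-lim} by $C\eps^{N+3-m}$, and the limit is still zero. Also, polyhomogeneity was used only to obtain \eqref{eq-pot} and to select $W_0$. The proof therefore applies unchanged when the degrees in the expansion of each potential are less than $-3$ and decrease to $-\infty$ in any manner.

\section{Uniqueness of scattering solutions}\label{sec-uni}
In \cite{UhWa}, uniqueness in \eqref{eq-u} is derived from a boundary pairing formula for $H_0$. We reduce it to the Helmholtz equation instead, using only Lemmas \ref{lm-free} and \ref{lm-inv}.

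\begin{lemma}\label{lm-uni}
If $u\in L^2_{\mathrm{loc}}(\R^3)$ satisfies \eqref{eq-u} with $h=0$, and $(H_V-\la)u=0$, then $u=0$.
\end{lemma}

\begin{proof}
We have $u\in L^{2,-s}$. Put $v=(I+R_0V)u$, so that $(H_0-\la)v=0$. Lemma \ref{lm-free} with $M=|Vu|$ gives
\begin{equation}\label{eq-out}
v(r\theta)=r^{-1}e^{i\la r}a(\theta)+o(r^{-1}),\qquad a\in L^\infty(\Sph).
\end{equation}
If $\varphi$ is a Schwartz function with $\widehat\varphi=0$ near the origin, then $(H_0+\la)\varphi$ is a Schwartz function. Testing the equation against it gives $\int v\,(\Delta+\la^2)\varphi\,dx=0$. So the Fourier transform of $P=(\Delta+\la^2)v$ is supported at the origin, and $P$ is a polynomial. For every $\chi\in C_c^\infty(\R^3)$, the polynomial $P*\chi=v*(\Delta+\la^2)\chi$ tends to zero at infinity. Hence $P=0$.

Thus $v$ is a smooth solution of the Helmholtz equation on $\R^3$. If $Y$ is a spherical harmonic of degree $\ell$, separation of variables gives
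\[
\int_{\Sph}v(r\theta)Y(\theta)\,d\theta=c\,j_\ell(\la r)=c\,\frac{\sin(\la r-\ell\pi/2)}{\la r}+O(r^{-2}),
\]
where $c$ is a constant and $j_\ell$ is the spherical Bessel function. By \eqref{eq-out}, the left side multiplied by $re^{-i\la r}$ has a limit as $r\to\infty$, which forces $c=0$. So $v=0$, and Lemma \ref{lm-inv} gives $u=0$.
\end{proof}

\end{document}
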